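\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\La{\Lambda}
\newcommand\eps{\epsilon}
\newcommand\sT{{\mathcal T}}

\begin{document}

\title[Knots in compact polymers]
{Knots in compact polymers\\ on the face-centred cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Hamiltonian polygon} of a lattice region is a closed self-avoiding
walk through all of its vertices. Such polygons model ring polymers under
maximal confinement. The Frisch--Wasserman--Delbr\"uck conjecture is proved for
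this model on the face-centred cubic lattice: all but an exponentially small
fraction of the Hamiltonian polygons of a large convex container are knotted,
and have linearly many summands of any given knot type. This follows from a
pattern theorem that holds uniformly over densities bounded away from zero,
including density one. The main step is to show that an endpoint of a fully
packed system of paths may be displaced into any prescribed half-space by a
bounded change that creates no cycle.
\end{abstract}

\keywords{Self-avoiding polygon, Hamiltonian cycle, compact polymer,
pattern theorem, random knot}
\subjclass[2020]{82B41, 05C45, 57K10}

\maketitle

\section{Introduction}\label{sec:intro}

A self-avoiding polygon is a cycle of a lattice. Polygons are the standard
lattice model of ring polymers, and in three dimensions each of them has a knot
type. Frisch and Wasserman \cite{FW} and Delbr\"uck \cite{Del} conjectured that
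a long ring polymer is knotted with high probability. For unconfined polygons
of $\ZZ^3$, this was proved by Sumners and Whittington \cite{SW} and Pippenger
\cite{Pip}. At the opposite extreme is the \emph{compact} polymer, which visits
every vertex of its container. Simulations going back to Mansfield \cite{Man94}
indicate that the probability of the unknot decays exponentially in this case
also. To our knowledge, it has not been shown on any lattice that this
probability tends to $0$ as the container grows in all three directions. Our
aim here is to prove exponential decay for the face-centred cubic (fcc) lattice.

Let $D$ be the set of fcc vertices in a large dilate of a convex body, such as
a cube or a ball. Consider the polygons in $D$ of length $n$, where
$\eps|D|\le n\le |D|$ and $\eps>0$ is fixed. The case of principal interest is
$n=|D|$. Our conclusions, stated informally, are these.

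\begin{enumerate}
\item[1.] (Theorem \ref{thm:pattern}) Any local pattern that is compatible with
full packing occurs at least $an$ times in all but a fraction $e^{-an}$ of these
polygons, for some $a>0$.

\item[2.] (Theorem \ref{thm:knot} and Corollary \ref{cor:fwd}) Any given knot is
a summand, with multiplicity of order $n$, of all but an exponentially small
fraction of them. In particular, every knot type is exponentially rare.
\end{enumerate}

The passage from 1 to 2 is the argument of \cite{SSW,SW}, where it was applied
to Kesten's pattern theorem \cite{Kes}. We use also Kesten's principle that a
local change which is available in many places is made in a positive proportion
of them. The difficulty is to find the local change. A Hamiltonian polygon
leaves no room in which to tie a knot. If room is made by erasing the part
inside a box, then many strands are cut, and these must be rejoined so as to
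cover every vertex and to form a single cycle.

We rejoin them a pair at a time. It turns out that a loose end may be carried
through a fully packed region, close to any prescribed curve, without creating
cycles or vacancies (Theorem \ref{thm:steer}). The ends are brought in this way
to small boxes that have been left empty for the purpose, and are joined there.
The basic move is the rotation of P\'osa \cite{Posa}, known in polymer physics
as the backbite \cite{Man82}, and we combine it with the triangle moves of the
fcc lattice (see \cite{JR}). Setting aside flexible pieces in advance is
familiar from the absorbing method of \cite{RRS}. The irreducibility of
backbites in boxes of the cubic lattice is the subject of the recent preprints
\cite{back1,back2}. What is needed here is control of the direction of motion,
within a bounded window and in arbitrary surroundings.

Earlier theorems on confined lattice polygons concern containers that are thin
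in at least one direction. The conjecture is known for slabs \cite{TJOW} and
tubes \cite{Sot} of $\ZZ^3$. For Hamiltonian polygons it is known in tubes of
fixed cross-section, where transfer matrices are available, see \cite{Eng} and
\cite[Sect.\ 2.3]{BES}. Numerical studies of full or nearly full containers
include \cite{CN,JOT,LBG,Man94}, and the limiting probability of a given knot
type among the Hamiltonian polygons of a cube is singled out in \cite{JOT}.
Knotting on the fcc lattice was studied numerically in \cite{JW}.

Most of the work just cited is set on the simple cubic lattice. Our proof uses
the triangles of the fcc lattice, and it does not settle the problem for
Hamiltonian polygons of $\ZZ^3$. The obstruction is described in Section
\ref{sec:cubic}.

Section \ref{sec:notation} contains notation and two lemmas about paths in
boxes. The pattern theorem and the two combinatorial theorems behind it are
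stated in Section \ref{sec:pattern}, and the application to knots is made in
Section \ref{sec:knots}. The remaining proofs occupy Sections
\ref{sec:steer-proof} and \ref{sec:pattern-proof}.

\section{Notation and definitions}\label{sec:notation}

The \emph{fcc lattice} has vertex-set
\[
V=\{x\in\ZZ^3: x_1+x_2+x_3\text{ is even}\}.
\]
The \emph{roots} are the twelve vectors obtained by permuting the coordinates of
$(\pm1,\pm1,0)$. Vertices $x$, $y$ are \emph{adjacent}, written $x\sim y$, if
$x-y$ is a root. The edge $xy$ is viewed as a straight segment. It is a diagonal
of a unit square of $\ZZ^3$, and each such square contains just one edge, so
that distinct edges meet only at endpoints. The roots are the vertices of a
cuboctahedron, whose edges join the adjacent pairs of roots. Distances are
Euclidean unless stated otherwise.

A \emph{polygon} is a cycle of the lattice. For finite $D\subset V$, let
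$p_n(D)$ be the number of polygons in $D$ with $n$ vertices. Those with $n=|D|$
are called \emph{Hamiltonian}. A \emph{path system} is a finite subgraph $F$
whose components are paths, single vertices being allowed. Its \emph{ends} are
its vertices of degree $0$ or $1$. If $xy$ is an edge of $F$, we say that $x$ is
\emph{joined} to $y$. The word `adjacent' refers always to the lattice.

Let $\La_L=V\cap[0,L)^3$. A \emph{box} is a non-empty set
$V\cap\prod_{i=1}^3[a_i,b_i)$ with $a_i,b_i\in8\ZZ$, and a \emph{corner} of the
box is a vertex $x$ with $x_i\in\{a_i,b_i-1\}$ for all $i$.

The \emph{block} with index $j\in\ZZ^3$ is the set $V\cap(2j+\{0,1\}^3)$. It
comprises four pairwise adjacent vertices, and the six pairs of these lie one on
each face of the unit cube. We identify blocks with their indices, so that they
form a copy of the bipartite graph $\ZZ^3$. When two blocks are neighbours, each
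vertex of either facing pair is adjacent to each vertex of the other. Therefore,
a path of two or more blocks \emph{lifts} to a lattice path that visits the four
vertices of each block consecutively and passes between blocks by way of facing
pairs. The endpoints of the lift may be prescribed arbitrarily within the first
and last blocks. Cycles of blocks lift similarly.

We use the following special case of a theorem of Itai, Papadimitriou, and
Szwarcfiter.

\begin{theorem}\cite{IPS}\label{thm:ips}
Let $k,l\ge4$ be even. Any two vertices of opposite parity in the $k\times l$
rectangular grid are the endpoints of a Hamiltonian path of the grid.
\end{theorem}

\begin{lemma}\label{lem:box}
Let $p$, $q$ lie in different blocks of a box $B$, and suppose $p$ is not a
corner. For every integer $\ell$ with $\frac34|B|\le\ell\le|B|$, there is a path
in $B$ from $p$ to $q$ with $\ell$ vertices.
\end{lemma}

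\begin{proof}
The graph of blocks of $B$ has a spanning rectangular grid with even sides of
length at least $4$, namely the product of a Hamiltonian path of its base with a
vertical path. If the blocks of $p$ and $q$ have opposite parity, we lift the
path given by Theorem \ref{thm:ips}, obtaining a Hamiltonian path of $B$ from
$p$ to $q$.

Suppose the parities agree. Since $p$ is not a corner, it lies in a pair that
faces another block $b$ of $B$. Step from $p$ into $b$, and lift a Hamiltonian
path of blocks from $b$ to the block of $q$, omitting $p$ on passing through its
block. This is possible because the pairs used for entry and exit are distinct,
and so contain distinct representatives other than $p$.

In each block other than that of $p$, the second and third vertices of the path
may be skipped. Thus any number of vertices up to $\frac12|B|-2\ge\frac14|B|$
may be removed.
\end{proof}

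A \emph{tile} is a set of four blocks of the form
$\{2i,2i+1\}\times\{2j,2j+1\}\times\{k\}$. It is a $4$-cycle of the graph of
blocks, whose edges we call its \emph{sides}. The tiles with given $k$ form a
\emph{layer}, and each side faces exactly one other tile of the same layer.
Paths of blocks are drawn through the centres of the blocks.

\begin{lemma}\label{lem:tile}
Let $\gamma$ be a path of blocks, and let $\sT$ be a finite connected set of
tiles in one layer, none of which meets $\gamma$. Suppose $\gamma$ traverses a
side that faces a member of $\sT$. Then $\gamma$ may be extended, by an isotopy
fixing its endpoints, so as to visit in addition exactly the blocks of $\sT$.
\end{lemma}

\begin{proof}
Push the given side across the tile that it faces. It is replaced by the other
five edges of a $1\times2$ rectangle whose interior is disjoint from $\gamma$.
The new path traverses the three remaining sides of that tile. Repeat along a
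spanning tree of $\sT$.
\end{proof}

\section{A pattern theorem for dense polygons}\label{sec:pattern}

\subsection{Patterns}

A \emph{pattern} is a pair $P=(A,E)$, where $A\subset V$ is finite and
non-empty, and $E$ is a set of edges each having an endpoint in $A$. It
\emph{occurs at} $x\in V$ in a subgraph $F$ if the edges of $F$ with an endpoint
in $A+x$ are exactly those of $E+x$. A pattern may involve several strands.

\begin{definition}\label{def:proper}
The pattern $P$ is \emph{proper} if, for every $r$, it occurs at the origin in
some path system in which all vertices of $V$ within distance $r$ of the origin
have degree $2$.
\end{definition}

A pattern that is not proper can occur in a Hamiltonian polygon only within
bounded distance of the boundary of the container. The hypothesis of our main
theorem is therefore necessary.

Fix a compact convex set $\Omega\subset\RR^3$ with non-empty interior, and let
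$D_t=V\cap t\Omega$.

\begin{theorem}\label{thm:pattern}
Let $P$ be a proper pattern and $\eps\in(0,1]$. There exist $a>0$ and $t_0$ such
that, for $t\ge t_0$ and $\eps|D_t|\le n\le|D_t|$, the number of $n$-vertex
polygons in $D_t$ having fewer than $an$ occurrences of $P$ is at most
$e^{-an}p_n(D_t)$.
\end{theorem}

\subsection{Local surgery}

Theorem \ref{thm:pattern} rests on the following deterministic statement, which
makes no assumption about the polygon outside the cube $\La_M$.

\begin{theorem}\label{thm:surgery}
Let $P=(A,E)$ be a proper pattern and $\eps\in(0,1]$. There exist $M\in8\ZZ$ and
$x_0\in V$, with $A+x_0$ and all adjacent vertices contained in $\La_M$, such
that the following holds. If a polygon $\pi$ has at least $\eps|\La_M|$ vertices
in $\La_M$, there is a polygon $\pi'$ such that
\begin{enumerate}
\item[(a)] $P$ occurs at $x_0$ in $\pi'$,
\item[(b)] $\pi$ and $\pi'$ differ only on edges with both endpoints in $\La_M$,
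\item[(c)] $\pi$ and $\pi'$ have equally many vertices in $\La_M$.
\end{enumerate}
\end{theorem}

We describe next the operation from which the surgery is built. Set $R=300$.

\begin{definition}\label{def:step}
Let $v$ and $y$ be ends of path systems $F$ and $F'$, respectively. We call the
passage from $(F,v)$ to $(F',y)$ a \emph{step} if
\begin{enumerate}
\item[(a)] $F'$ has vertex-set $V(F)\cup\{y\}$, and has as many components as $F$,
\item[(b)] $y$, and all edges on which $F$ and $F'$ differ, lie within distance
$R$ of $v$,
\item[(c)] every end of $F'$ other than $y$ is an end of $F$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:steer}
Let $v$ be an end of a path system $F$, and let $\xi\in\RR^3$ be non-zero. There
is a step from $(F,v)$ to some $(F',y)$ with $\xi\cdot(y-v)>0$.
\end{theorem}

It is essential that the inequality be strict for every $\xi$, including those
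normal to lattice planes. Otherwise an end could be confined to a half-space.

\subsection{The simple cubic lattice}\label{sec:cubic}

Fully packed configurations of $\ZZ^3$ can be locally rigid.

\begin{example}
Join each even vertex $x$ of $\ZZ^3$ to $x+(1,0,0)$ and $x+(0,1,0)$. This covers
$\ZZ^3$ by infinite staircases. A finite change that preserved all degrees would
contain a closed walk using occupied edges from even to odd vertices, and
unoccupied edges from odd to even. The function $x_1+x_2$ increases along the
former and does not decrease along the latter. Hence there is no such change.
\end{example}

Any form of Theorem \ref{thm:surgery} for $\ZZ^3$ must therefore exclude
surroundings of this kind. We expect Theorem \ref{thm:pattern} to hold
nevertheless for Hamiltonian polygons of $\ZZ^3$, and we leave this open.

\section{Knots in dense polygons}\label{sec:knots}

An arc that is properly embedded in a solid cube has \emph{type} $K$ if a knot
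of type $K$ is obtained on closing it by an arc in the surface of the cube. If a
polygon meets each of $k$ disjoint cubes in a single arc of type $K$, then it is
the connected sum of $k$ copies of $K$ and some further knot. In this case we
say that it \emph{contains $k$ copies of $K$}.

\begin{theorem}\label{thm:knot}
Let $K$ be a knot type and $\eps\in(0,1]$. There exist $a>0$ and $t_0$ such
that, for $t\ge t_0$ and $\eps|D_t|\le n\le|D_t|$, all but at most
$e^{-an}p_n(D_t)$ of the $n$-vertex polygons in $D_t$ contain at least $an$
copies of $K$.
\end{theorem}

\begin{proof}
We construct a proper pattern that forces a copy of $K$. Take an arc of type $K$
in $\ZZ^3$ that begins and ends on the same vertical line, dilate it by $3$, and
prolong it vertically. For large $s$, we obtain a path $\gamma$ of type $K$ in
$\{0,\dots,s-1\}^2\times\{0,\dots,2s-1\}$, from $(i,j,0)$ to $(i,j,2s-1)$ say,
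with two further properties. The unvisited sites of each horizontal layer form a
connected set, and each site of $\gamma$ has at least two unvisited horizontal
neighbours.

Replace every site $(x,y,z)$ by the tile $\{2x,2x+1\}\times\{2y,2y+1\}\times\{z\}$.
A path entering a tile at an even block can traverse three sides and finish at
either of the two odd blocks. Every side contains an odd block, so the path may
then continue to any neighbouring tile, which it enters at an even block. Thus
$\gamma$ gives rise to a path of blocks from $(2i,2j,0)$ to $(2i,2j,2s-1)$. This
path is unknotted within each tile, and hence has type $K$. In every layer it
traverses a side facing an unvisited tile. By Lemma \ref{lem:tile}, we may extend
it through all blocks of $\La_{4s}$ without changing its type.

Lift the result to a Hamiltonian path of $\La_{4s}$ from the bottom face to the
top face. The lift meets each cube $2j+[-\frac12,\frac32]^3$ of the corresponding
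tessellation in a single arc. This arc consists of three edges on the surface of
a unit cube and two segments leading directly outwards, and so is unknotted.
Lifting therefore preserves type.

The translates of the lift by $4s\ZZ^3$ may be linked vertically into doubly
infinite paths that cover $V$. Let $E$ be the set of their edges with an
endpoint in $\La_{4s}$. The pattern $P=(\La_{4s},E)$ is proper. If it occurs at
$x$ in a polygon, the polygon meets $x+[-\frac14,4s-\frac34]^3$ in a single arc
of type $K$. Each such cube meets fewer than $(8s)^3$ others, and the claim
follows from Theorem \ref{thm:pattern} on decreasing $a$.
\end{proof}

Let $p_n(D;K)$ be the number of $n$-vertex polygons in $D$ of knot type $K$.

\begin{corollary}\label{cor:fwd}
Let $\eps\in(0,1]$. There exists $a>0$ such that, for every knot type $K$ and
all sufficiently large $t$,
\[
p_n(D_t;K)\le e^{-an}p_n(D_t),\qquad \eps|D_t|\le n\le|D_t|.
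\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:knot} to the trefoil. Genus is additive under connected
sum (see \cite[Chap.\ 5]{Rol}), so a polygon containing $an$ trefoils has genus
at least $an$. This exceeds the genus of $K$ when $t$ is large.
\end{proof}

\begin{example}
Let $L$ be a multiple of $8$, and $n=|\La_L|$. The rectangular grid in the proof
of Lemma \ref{lem:box} lies on an embedded disc, so any Hamiltonian cycle of it
lifts to an unknotted Hamiltonian polygon of $\La_L$. There are at most $12^n$
Hamiltonian polygons in all. For large $L$, a uniformly chosen one is therefore
unknotted with probability between $12^{-n}$ and $e^{-an}$. In particular, the
growth constants satisfy the strict inequality
\[
\limsup_{L\to\infty}p_n(\La_L;K)^{1/n}<\limsup_{L\to\infty}p_n(\La_L)^{1/n}
\]
for every knot type $K$.
\end{example}

\section{Proof of Theorem \ref{thm:steer}}\label{sec:steer-proof}

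Write $F_0$ for the given path system, and take the given end to be the origin
$0$. The \emph{height} of $x$ is $h(x)=\xi\cdot x$, and $x$ is called
\emph{high} if $h(x)>0$. We assume that no step leads from $(F_0,0)$ to a high
vertex, and we shall obtain a contradiction.

Call $(F,v)$ \emph{reachable} if $F$ is a path system with the same vertex-set
as $F_0$, the two differ only within distance $R$ of $0$, $|v|\le R-2$, and
\[
\deg_F=\deg_{F_0}+1_{\{0\}}-1_{\{v\}}.
\]
In this case, $v$ is an end of $F$, and there is a step from $(F_0,0)$ to
$(F,v)$. For every reachable $(F,v)$, we have that
\begin{gather}
\text{$v$ is not high},\label{eq:A}\\
\text{every high vertex $u\sim v$ has degree $2$ in $F$}.\label{eq:B}
\end{gather}
The first statement is our assumption. For the second, if $u$ were not a vertex
of $F$, there would be a step to $(F+uv,u)$. If $u$ were an end of $F$, it would
be an end of $F_0$, and there would be a step to $(F_0,u)$.

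Let $(F,v)$ be reachable. We direct the path containing $v$ towards $v$, and
write $u^-$, $u^+$ for the predecessor and successor of a vertex $u$ of this
path. There are four ways of \emph{moving the end}.

\begin{enumerate}
\item[(R)] \emph{Rotation.} Let $u\sim v$ with $uv\notin F$, and let $u$ be
joined to $y$. If $u$ is on the path of $v$, we require $y\ne u^-$. Adding $uv$
and deleting $uy$ moves the end to $y$.

\item[(E)] \emph{Exchange at $(u,t)$.} Let $u$ precede $t\ne v$ on the path of
$v$, with $u\sim v$ and $u^-\sim t$. Replacing
\[
\dots,u^-,u,\dots,t^-,t,\dots,v\quad\text{by}\quad
\dots,u^-,t,\dots,v,u,\dots,t^-
\]
moves the end to $t^-$.

\item[(I)] \emph{Insertion.} Let $v$ be joined to $a$, and let $yy'\in F$ with
$y,y'\sim v$. Deleting $va$, and then replacing $yy'$ by the path $y,v,y'$,
moves the end to $a$. The case $a\in\{y,y'\}$ is allowed.

\item[(S)] \emph{Shortcut.} Let $u\sim v$ with $uv\notin F$, and let $u$ be
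joined to $y$ and $y'$, where $y\sim y'$. Replacing $y,u,y'$ by $yy'$, and adding
$uv$, moves the end to $u$.
\end{enumerate}

Each move produces a path system on the same vertices. It raises the degree of
the old end by $1$, lowers that of the new end by $1$, and changes only edges
within distance $6$ of the old end. All ends considered below lie within
distance $280$ of the origin, so every pair that we construct is reachable. By
\eqref{eq:A}, no move can take the end to a high vertex.

A \emph{state} is a reachable pair $(F,v)$ with $h(v)=0$. Let $T$ be the set of
roots of greatest height. It is the vertex-set of a face of the cuboctahedron,
and we distinguish three cases.

\medskip
\noindent
\emph{Case 1. Suppose $T=\{\theta\}$.}
Let $(F,v)$ be a state, and $a=v+\theta$. The vertex $a$ is high, as is every
vertex adjacent to it other than $v$. Therefore $v$ is joined to $a$, since
otherwise \eqref{eq:B} and (R) would move the end to a high vertex. We claim that
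\begin{equation}\label{eq:star}
\text{if $t\sim v$, $t\ne a$, and $t$ is joined to $y$, then
$y\not\sim v$ and $y\not\sim a$.}
\end{equation}
If $y\sim v$, then (I) moves the end to $a$. Suppose $y\sim a$. Since $y\ne v$,
the vertex $y$ is high, whence $y=t^-$ by (R). Now (E) at $(t,a)$ moves the end
to the high vertex $a^-$. This proves \eqref{eq:star}.

Let $\alpha$ have greatest height among the roots other than $\theta$. Every
non-maximal vertex of a convex polytope has a strictly higher neighbour, so
$\alpha\sim\theta$. Since $\theta-\alpha$ is a root, $h(\alpha)\ge\frac12h(\theta)>0$.
In the state $(F_0,0)$, apply (R) with $u=\alpha$. This yields a pair $(F_1,w)$,
where $w=\alpha-\beta$ for some root $\beta\ne\alpha$. By \eqref{eq:star},
$w\not\sim0$, so that $\beta\not\sim\alpha$ and in particular $\beta\ne\theta$.
By \eqref{eq:A}, $h(\beta)\ge h(\alpha)$. Hence $h(\beta)=h(\alpha)$,
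$\beta\sim\theta$, and $(F_1,w)$ is a state.

By the symmetries of the lattice, we may assume $\theta=(1,1,0)$ and
$\alpha=(1,0,1)$. Then $\beta$ is either $(1,0,-1)$ or $(0,1,-1)$. Let
$b=w+\theta$.

\smallskip
\noindent
\emph{Case 1.1. Suppose $\beta=(1,0,-1)$}, so that $w=(0,0,2)$ and $b=(1,1,2)$.
The vertex $t=\theta-\beta=(0,1,1)$ is high, and is adjacent to both $0$ and $w$.
It is joined to the same two vertices in $F_0$ as in $F_1$. By \eqref{eq:star}
for the two states, neither of these is adjacent to $0$, $\theta$, $w$, or $b$.
However, eleven of the twelve vertices adjacent to $t$ are excluded in this way:
\[
\begin{array}{ll}
(\pm1,0,1),\ (\pm1,1,0) & \text{are adjacent to } 0,\\
(0,0,0),\ (0,2,0),\ (1,2,1) & \text{are adjacent to } \theta,\\
(\pm1,1,2) & \text{are adjacent to } w,\\
(0,0,2),\ (0,2,2) & \text{are adjacent to } b.
\end{array}
\]
This is a contradiction.

\smallskip
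\noindent
\emph{Case 1.2. Suppose $\beta=(0,1,-1)$}, so that $w=(1,-1,2)$ and $b=(2,0,2)$.
The vertex $\alpha$ is adjacent to both $0$ and $w$, and one of its edges is
common to $F_0$ and $F_1$. By \eqref{eq:star}, the other endpoint of this edge is
adjacent to none of $0$, $\theta$, $w$, $b$. This time all twelve candidates are
excluded:
\[
\begin{array}{ll}
(0,\pm1,1),\ (1,\pm1,0) & \text{are adjacent to } 0,\\
(0,0,0),\ (2,0,0),\ (2,1,1) & \text{are adjacent to } \theta,\\
(0,0,2),\ (2,0,2),\ (2,-1,1) & \text{are adjacent to } w,\\
(1,\pm1,2) & \text{are adjacent to } b.
\end{array}
\]

\medskip
\noindent
\emph{Case 2. Suppose $T$ spans an edge or a triangle.}
We work in the state $(F_0,0)$. The members of $T$ are high and pairwise
adjacent. For $u\in T$, the vertices adjacent to $u$ that are not high form the
set $u-T$. They too are pairwise adjacent, and they include $0$.

Suppose $0$ is joined to some $a\in T$, and choose $u\in T\setminus\{a\}$. By (R),
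$u$ is joined to a vertex $w$ that is not high. Then $u,w\sim0$, and (I) moves
the end to $a$, which is impossible.

Thus $0$ is joined to no member of $T$. By (S), each $u\in T$ is joined to a high
vertex. By (R), $u$ lies on the path of $0$, $u^-$ is high, and $u^+$ is not. In
particular, $u^+\sim0$. Choose $u,t\in T$ with $u$ preceding $t$. Then $u^+$
precedes $t$ also, and (E) at $(u^+,t)$ moves the end to the high vertex $t^-$, a
contradiction.

\medskip
\noindent
\emph{Case 3. Suppose $T$ spans a square.}
We may assume $\xi=(0,0,1)$. A vertex $v$ of height $0$ is adjacent to four
vertices of height $1$, called its \emph{upper neighbours}. An upper neighbour
$u$ is adjacent to four vertices of height $0$. These are $v$, two vertices
adjacent to $v$ but not to each other, and a fourth, said to be \emph{opposite}
$v$, which is adjacent to the previous two. In a state $(F,v)$, we call $u$
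\emph{free} if it is not joined to $v$. The argument has three parts. The first
two describe the states, and the third shows that there are too many of them.

\smallskip
\noindent
\emph{Part 1. In any state $(F,v)$, every free upper neighbour $u$ lies on the
path of $v$, with $u^-$ high and $u^+$ opposite $v$.}

Suppose $u$ is joined to two vertices $s$, $s'$ of height $0$. By (S) they are
not adjacent, so both are adjacent to $v$. By (R) we may move the end to one of
them, say $s$. Now $u$ is joined to $v$ and $s'$, and (S) moves the end to $u$.
It follows that $u$ is joined to a high vertex. By (R), this vertex is $u^-$, and
$u^+$ has height $0$.

We observe next that, in any state,
\begin{equation}\label{eq:order}
\begin{gathered}
\text{if $u$ is free and $u^+\sim v$, then all upper neighbours of $v$ are free,}\\
\text{and those adjacent to $u$ precede $u$.}
\end{gathered}
\end{equation}
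The first assertion holds by (I), applied to the edge $uu^+$. If an upper
neighbour $t\sim u$ came after $u$, then (E) at $(u^+,t)$ would move the end to
the high vertex $t^-$.

Suppose now that $u^+\sim v$. We may choose coordinates so that $v=0$,
$u=(0,1,1)$, and $u^+=s=(1,1,0)$. By \eqref{eq:order}, $t=(1,0,1)$ is free and
precedes $u$. By \eqref{eq:order} applied to $t$, we have $t^+\not\sim v$, so
that $t^+=(2,0,0)$. Move the end to $s$ by a rotation at $u$. This does not alter
the path as far as $u$. In the new state, $t$ is a free upper neighbour of $s$
with $t^+\sim s$, while the upper neighbour $u\sim t$ comes after $t$. This
contradicts \eqref{eq:order}, and Part 1 is proved.

\smallskip

Let $G=(2\ZZ)^2\times\{0\}$. Two vertices $y,y'\in G$ at distance $2$ have a
unique common upper neighbour. Given a path system, we draw an \emph{arrow} from
$y$ to $y'$ if this upper neighbour is joined to $y'$ but not to $y$. If it is
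joined to both, we say that $y$ and $y'$ are \emph{capped}. At most two arrows
enter any vertex, and at most one enters a capped vertex.

Let $(F,v)$ be a state with $v\in G$. By Part 1, at least three arrows leave $v$,
and the end may be moved along any of them by (R). Such a move reverses that
arrow. It affects no other arrow, and does not change the set of capped vertices.

\smallskip
\noindent
\emph{Part 2. Let $(F,v)$ be a state with $v\in G$ not capped. There is an arrow
from $v$ to some $w$ such that, after the end is moved along it, no arrow enters
$w$.}

We note first that, in any state with end $z\in G$,
\begin{equation}\label{eq:in}
\begin{gathered}
\text{if an arrow enters $z$ by way of the upper neighbour $t$,}\\
\text{then $t^-$ is high.}
\end{gathered}
\end{equation}
Indeed, $t^-$ exists by \eqref{eq:B}, it is not opposite $z$ by the definition of
an arrow, and it is not adjacent to $z$ by (I).

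By Part 1 and \eqref{eq:in}, all four upper neighbours of $v$ lie on its path and
have high predecessors. Let $u$ be the earliest of them, and $x=u^-$. Choose
coordinates so that $v=0$ and $u=(0,1,1)$, and let $w=u^+=(0,2,0)$. The high
vertices adjacent to $u$ are
\[
(\pm1,0,1),\quad (0,0,2),\quad (\pm1,1,2),\quad (\pm1,2,1),\quad (0,2,2).
\]
We have $x\ne(\pm1,0,1)$ by the choice of $u$. Each of $(0,0,2)$, $(\pm1,1,2)$ is
adjacent to a later upper neighbour $t$ of $v$, and so is excluded by (E) at
$(u,t)$.

Move the end to $w$, so that the path becomes $\dots,x,u,v,\dots,w$. If
$x=(\pm1,2,1)$, then $x$ is a free upper neighbour of $w$ whose successor is
high, contrary to Part 1. Hence $x=(0,2,2)$, which is adjacent to every upper
neighbour of $w$. If an arrow entered $w$ by way of $t$, then (E) at $(u,t)$
would move the end to $t^-$, which is high by \eqref{eq:in}. This proves Part 2.

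\smallskip
\noindent
\emph{Part 3. Counting arrows.}

Let $S_k$ be the set of vertices of $G$ that can be reached from $0$ by following
at most $k$ arrows of $F_0$. Let $k<120$ and $y\in S_k$. By moving the end along
a shortest such route, we obtain a state $(F_y,y)$. At least three arrows of
$F_y$ leave $y$, and at most one of them is the result of a reversal. Hence at
least two arrows of $F_0$ leave $y$.

Call a vertex \emph{deficient} if at most one arrow of $F_0$ enters it. If $y$ is
capped, it is deficient. Otherwise, let $w$ be given by Part 2 applied to
$(F_y,y)$. The arrow from $y$ to $w$ either belongs to $F_0$ or is the reversal
of the last arrow of the route, so $w\in S_{k+1}$. When the end is moved along
arrows from $0$ to $w$, the number of arrows entering $w$ falls by at most $1$ in
total, since each departure from $w$ raises it by $1$ and each arrival lowers it
by $1$. Therefore $w$ is deficient.

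Thus each $y\in S_k$ is within distance $2$ of a deficient vertex of $S_{k+1}$,
and $S_{k+1}$ contains at least $\frac15|S_k|$ deficient vertices. On counting
the arrows of $F_0$ that start in $S_k$, we find that
\[
2|S_k|\le2|S_{k+1}|-\tfrac15|S_k|,\qquad 0\le k<120.
\]
It follows that $|S_{120}|\ge(1.1)^{120}>90000$. On the other hand,
$|S_{120}|\le241^2<60000$. This contradiction completes Case 3, and with it the
proof of the theorem. \qed

\section{Proofs of Theorems \ref{thm:surgery} and \ref{thm:pattern}}
\label{sec:pattern-proof}

We begin by converting Theorem \ref{thm:steer} into a statement about motion
towards a point.

\begin{lemma}\label{lem:point}
There is an absolute constant $\kappa\ge10$ with the following property. If $v$
is an end of a path system $F$, and $z\in\RR^3$ satisfies $|v-z|\ge\kappa$, there
is a step from $(F,v)$ to some $(F',y)$ with $|y-z|^2\le|v-z|^2-1$.
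\end{lemma}

\begin{proof}
Let $Y$ be the set of displacements $y-v$ over all steps from $(F,v)$. By Theorem
\ref{thm:steer}, the continuous function $\xi\mapsto\max\{\xi\cdot u:u\in Y\}$ is
strictly positive on the unit sphere. There are only finitely many possible sets
$Y$, so this function is bounded below by an absolute constant $\delta>0$. Taking
$\xi$ in the direction of $z-v$, we find a step with
\[
|y-z|^2\le|v-z|^2-2\delta|v-z|+R^2,
\]
and it suffices that $\kappa\ge(R^2+1)/(2\delta)$.
\end{proof}

Let $\gamma$ be a polygonal curve in $\RR^3$, and suppose $F$ has an end within
distance $\kappa+1$ of its starting point. Mark points $z_0,z_1,\dots,z_l$ along
$\gamma$, from start to finish, at spacings of at most $1$. By repeated use of
Lemma \ref{lem:point}, we may bring the end within distance $\kappa$ of $z_0$,
then of $z_1$, and so on. We call this \emph{carrying the end along $\gamma$}.
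The number of components is unchanged, and
\begin{equation}\label{eq:carry}
\begin{gathered}
\text{all new ends and new vertices lie within distance $\kappa+1$ of $\gamma$,}\\
\text{and all changed edges lie within distance $\kappa+R+1$ of $\gamma$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
Choose $r\in8\ZZ$ such that $r\ge8(\kappa+R+1)$ and $A$ lies within distance
$r/8$ of the origin. A \emph{cell} is a translate $x+\La_r$ with $x\in r\ZZ^3$.
When speaking of distances, faces, and centres, we identify it with the solid
cube $x+[0,r]^3$.

Let $m$ be large and $M=r(m+2)$. Let $Q$ be the cube of $m^3$ cells obtained from
$\La_M$ by removing its outermost cells, and let $Z$ be the concentric cube whose
side is $m-2\lfloor\eps m/20\rfloor$ cells. For large $m$,
\begin{equation}\label{eq:shell}
|\La_M\setminus Z|\le\tfrac12\eps|\La_M|.
\end{equation}
In particular, $\pi$ meets $Q$.

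\smallskip
\noindent
\emph{The initial path system.}
We reserve the following parts of the shell $Q\setminus Z$.
\begin{enumerate}
\item[(i)] A cell $C_0$, whose centre we call $x_0$.
\item[(ii)] Two cells attached to the bottom face of $Z$, away from its edges,
called the \emph{arms} of $Z$.
\item[(iii)] A number of \emph{junctions}. Each comprises a cell, its \emph{hub},
together with three cells that share a face with the hub, its \emph{arms}.
\end{enumerate}
The cell $C_0$, the two arms of $Z$, and the junctions are to be separated by at
least three cells from one another and from the surface of $Q$. The cell $C_0$
and the junctions are to be separated likewise from $Z$. The positions in (i) and
(ii) are chosen independently of $\pi$. There is room for $cm^3$ junctions, where
$c=c(\eps)>0$.

The initial path system is the union of three parts. The first is obtained from
$\pi$ by deleting the vertices of $Q$. It has $O(m^2)$ components, and its ends
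lie within distance $2$ of the surface of $Q$.

The second covers $C_0$. Since $P$ is proper, there is a path system in which $P$
occurs at $x_0$ and every vertex of $C_0$ has degree $2$. We take its restriction
to $C_0$. This has at most $r^3$ components, and its ends lie within distance $2$
of the surface of $C_0$.

The third covers the unreserved cells of the shell. In each layer, these cells
form a connected set of tiles, which remains connected when a tile at a corner of
$Q$ is removed. Start with a path along three sides of that tile, including the
two that face inwards. Extend it by Lemma \ref{lem:tile}, and lift it. We obtain
$rm/2$ paths, whose ends lie within distance $4$ of the surface of $Q$.

The total number $k$ of components is $O(m^2)$, uniformly in $\pi$, and does not
depend on the number of junctions. We fix $m$ so large that $k\le cm^3$ for every
$\pi$, and we reserve exactly $k-1$ junctions.

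\smallskip
\noindent
\emph{Parking an end.}
At present, the hubs, the arms, and the cells of $Z$ are \emph{empty}. We shall
fill them in turn. At any stage, let $X$ be the set of points of the solid cube
$Q$ that are not interior to $C_0$, and whose $\ell^\infty$ distance from every
empty cell is at least $r/2$. The set $X$ grows as cells are filled. By the
separation of the reserved parts, any two of its points are connected by a
polygonal curve within it. Certain ends of degree $1$, each adjacent to an empty
hub or to $Z$, will be declared \emph{parked}. We maintain the condition that
\begin{equation}\label{eq:inv}
\text{every unparked end lies within distance $\kappa+1$ of $X$.}
\end{equation}
This holds initially, with no end parked.

Suppose we are given an unparked end and an empty arm $C$. The \emph{axis} of $C$
is the line through its centre perpendicular to the face by which it is attached.
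Let $\gamma$ be a curve that starts in $X$ within distance $\kappa+1$ of the end,
runs within $X$ to the point of the axis at distance $r/2$ beyond the outer face
of $C$, and then follows the axis to the centre of $C$. Carry the end along
$\gamma$, and stop as soon as it lies in $C$, at $p$ say. This must happen, since
$\kappa<r/8$. At that moment $p$ has degree $1$, and it is the only vertex of $C$
in the path system.

The curve $\gamma$ lies in $Q$. It keeps distance at least $r/2$ from all other
empty cells, at least $r/2-2$ from all parked ends, and at least $3r/8$ from
$A+x_0$. By \eqref{eq:carry}, all changes take place inside $\La_M$, and they
leave undisturbed the other empty cells, the parked ends, and the occurrence of
$P$.

The vertex $p$ is within distance $\kappa+1$ of the last segment of $\gamma$, and
so is neither a corner of $C$ nor close to the attached face. Choose $q\in C$, as
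near as possible to the centre of that face, and adjacent to a vertex $q'$ on its
other side. By Lemma \ref{lem:box}, we may extend the path system by a Hamiltonian
path of $C$ from $p$ to $q$. We declare $q$ parked. Now that $C$ is filled, the
whole of $\gamma$ lies in $X$, and \eqref{eq:inv} follows from \eqref{eq:carry}.
The number of components is unchanged.

\smallskip
\noindent
\emph{Using a junction.}
Suppose there are at least two components. The sum of $2-\deg$ over the ends is
then at least $4$, so an unparked end exists whenever at most two ends are parked.
We may therefore park three ends, one by way of each arm of an unused junction.
Two of them, $q_1$ and $q_2$, belong to different components. Connect these by way
of a Hamiltonian path of the hub from $q_1'$ to $q_2'$, which exists by Lemma
\ref{lem:box}. No cycle is created, and the number of components falls by $1$.
The junction is now filled. The third end lies in $X$, and we declare it unparked.

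\smallskip
\noindent
\emph{Closing the polygon.}
When all $k-1$ junctions have been used, a single path remains. Park its two ends
$q_1$, $q_2$ by way of the arms of $Z$. Let $N$ be the number of vertices of $\pi$
in $\La_M$, and $N'$ the corresponding number for the present path. This path
avoids $Z$, covers $Q\setminus Z$, and contains every vertex of $\pi$ outside $Q$.
Hence $N-|Z|\le N'\le|\La_M\setminus Z|$, and by \eqref{eq:shell} the number
$\ell=N-N'$ satisfies
\[
\tfrac12\eps|\La_M|\le\ell\le|Z|.
\]
Let $Z'\subseteq Z$ be the smallest box that has the same bottom face as $Z$ and
at least $\ell$ vertices. Its height is at least $\frac12\eps M$, which we may
assume to exceed $32$, and therefore $\ell\ge\frac34|Z'|$. By Lemma \ref{lem:box},
there is a path in $Z'$ from $q_1'$ to $q_2'$ with $\ell$ vertices. On adding it,
together with the edges $q_1q_1'$ and $q_2q_2'$, we obtain a polygon $\pi'$
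satisfying (a)--(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
We may assume $p_n(D_t)>0$. Let $\pi$ be chosen uniformly from the $n$-vertex
polygons in $D_t$, and let $M$, $x_0$ be given by Theorem \ref{thm:surgery} with
$\eps/4$ in place of $\eps$. Let $B_i=z_i+\La_M$, $z_i\in M\ZZ^3$, be the
translates of $\La_M$ that are contained in $D_t$. For large $t$, they cover all
but at most $\frac14\eps|D_t|$ of its vertices.

Let $N_i$ be the number of vertices of $\pi$ in $B_i$, and call $i$ \emph{busy} if
$N_i\ge\frac14\eps|\La_M|$. The busy cubes contain at least $\frac12\eps|D_t|$
vertices of $\pi$. There are therefore at least $bn$ of them, where
$b=\eps/(2|\La_M|)$.

Condition on the whole vector $(N_i)$. Let $E_i$ be the event that $P$ occurs at
$z_i+x_0$, and note that it depends only on edges with both endpoints in $B_i$.
Fix a busy index $i$, and condition further on the states of all other edges. The
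conditional law of $\pi$ is uniform on a set of at most $2^{6|\La_M|}$ polygons.
By Theorem \ref{thm:surgery}, this set contains a polygon belonging to $E_i$.
Hence $E_i$ has conditional probability at least $p=2^{-6|\La_M|}$, whichever of
the other events $E_j$ occur.

It follows that the number of occurrences of $P$ dominates stochastically a
binomial variable with parameters $\lceil bn\rceil$ and $p$. By the Chernoff
bound, it is less than $\frac12pbn$ with probability at most $e^{-pbn/8}$. The
theorem holds with $a=pb/8$.
\end{proof}

\end{document}
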